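\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\Ca}{\mathsf{Ca}}
\numberwithin{equation}{section}

\subjclass[2020]{11B30, 11B75, 20M13}
\keywords{product-one sequences, dihedral groups, omega invariant, sets of distances, catenary degrees}

\begin{document}

\title[On the omega invariant of dihedral groups]{On the omega invariant of dihedral groups: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a dihedral group of order $2n$ with $n \ge 3$ odd, and let $\mathcal B (G)$ be the monoid of product-one sequences over $G$. Geroldinger, Grynkiewicz, Oh, and Zhong showed, by means of a refined Partition Theorem, that the omega invariant of $\mathcal B (G)$ equals $2n$. We give a short, self-contained proof, which uses neither the Partition Theorem nor Kneser's Theorem nor any other addition theorem. We also recover their description of the set of distances and of the set of catenary degrees.
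\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a finite group. A finite unordered list of elements of $G$ is a product-one sequence if some ordering of it has product $1_G$. Under concatenation these sequences form a commutative monoid $\mathcal B (G)$, and the greatest length of an atom of this monoid is the large Davenport constant $\mathsf D (G)$. One always has $\mathsf D (G) \le |G|$. The only non-cyclic groups attaining this bound are the dihedral groups of order $2n$ with $n \ge 3$ odd (\cite{Ge-Gr13, Gr13}).

For abelian $G$, the monoid $\mathcal B (G)$ is the standard model for factorizations in Krull monoids with class group $G$ (\cite{Ge-HK06}). For the non-abelian case we refer to \cite{Cz-Do-Ge16, Oh20, Oh26}. The invariant $\omega (G)$ is the least $N$ such that an atom dividing a product always divides a subproduct with at most $N$ factors. It bounds the catenary degree $\mathsf c (G)$ and all distances in sets of lengths. In the abelian case $\omega (G) \le \mathsf D (G)$ is immediate, because it suffices to keep the factors which supply the terms of the atom. In general, the terms left over in these factors need not form a product-one sequence, and further factors have to be kept. Even the inequality $\mathsf c (G) \le \mathsf D (G)$ is recorded as open for non-abelian groups in \cite{Oh26}.

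Let $G$ be dihedral of order $2n$ with $n \ge 3$ odd. The central result of Geroldinger, Grynkiewicz, Oh, and Zhong \cite[Theorem 4.1]{GGOZ} is that $\omega (G) = \mathsf D (G) = 2n$. Their proof, the only one we know of, rests on Kneser's Theorem, on two refinements of the Partition Theorem from \cite{Gr21}, and on a bound for the number of terms that an atom can have in a proper subgroup. It adds factors step by step and controls the stabilizer of the resulting set of products through a long case analysis.

The present note gives an elementary proof of this result (Theorem \ref{main}). The main idea is to replace two leftover terms by their product for as long as this is possible. Afterwards, every factor supplying at most one term of the atom either has the form $u \bdot u^{-1}$ or contains two terms which cannot be merged (Lemma \ref{reduction}). Two direct counts in $\Z/n\Z$ and an exchange argument then bound the number of such factors (Proposition \ref{key}). In Section \ref{4} we deduce the theorem on distances and catenary degrees \cite[Theorem 5.1]{GGOZ}. We do not revisit Sections 3 and 6 of \cite{GGOZ}.

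Several ingredients are taken from \cite{GGOZ}: the translation of products into signed sums, the pairing of reflections, the sorting of factors by the number of terms they supply to the atom, the plan of comparing the size of a set of products with $n$, and the examples for the lower bounds. We prove what we need of them. Merging two terms is a familiar device in the abelian setting (see, e.g., \cite{Ge-Yu12}), and the reverse operation is studied for non-abelian groups in \cite{Oh20}. The arguments with partial sums and partial products are classical.

\section{Background on sequences and signings} \label{2}

For $a, b \in \Z$, we write $[a,b] = \{x \in \Z \colon a \le x \le b\}$.

\subsection{\bf Sequences.}
Let $G$ be a finite group. A {\it sequence} $T = g_1 \bdot \ldots \bdot g_{\ell}$ over $G$ is an element of the free abelian monoid with basis $G$, and $|T| = \ell$ is its length. We regard its $\ell$ terms as distinguishable, even if some of them are equal in $G$. We write $T^{[m]}$ for the concatenation of $m$ copies of $T$, and $T \bdot S^{[-1]}$ for what remains of $T$ after a subsequence $S$ is removed.

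The words {\it divides} and {\it atom} always refer to the monoid $\mathcal B (G)$. Thus $U$ divides $B$ if $B = U \bdot V$ with $V \in \mathcal B (G)$, and an atom is a nonempty product-one sequence which is not the concatenation of two nonempty product-one sequences.

A cyclic shift of an ordering with product $1_G$ again has product $1_G$. Reversing orderings shows that $T \mapsto T^{-1} = g_1^{-1} \bdot \ldots \bdot g_{\ell}^{-1}$ is an automorphism of $\mathcal B (G)$. If $T$ is an atom and $g_1 \cdots g_{\ell} = 1_G$, then the products $g_1 \cdots g_i$ with $i \in [1, \ell]$ are distinct, since a repetition would split $T$. Hence
\begin{equation} \label{davenport}
\mathsf D (G) \le |G| \,.
\end{equation}

\subsection{\bf Signings.}
From now on, $n \ge 3$ is odd and
\[
G = \langle \alpha, \tau \colon \alpha^n = \tau^2 = 1_G, \ \tau \alpha = \alpha^{-1} \tau \rangle \,.
\]
For $g = \alpha^x \tau^e$, we put $\overline g = x \in \Z/n\Z$ and $\chi (g) = (-1)^e$. We call $g$ a {\it rotation} if $\chi (g) = 1$ and a {\it reflection} otherwise. For all $g, h \in G$,
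\begin{equation} \label{rule}
\overline{gh} = \overline g + \chi (g) \, \overline h \,.
\end{equation}

A {\it signing} $\delta$ of a sequence $T$ gives each term $g$ a sign $\delta (g) \in \{1, -1\}$ in such a way that {\it exactly half of the reflections are positive}. Its {\it value} is $\sum \delta (g) \overline g \in \Z/n\Z$, where the sum runs over the terms of $T$, and $\delta$ is {\it null} if its value is $0$. We denote by
\[
\Lambda (T) \subset \Z/n\Z
\]
the set of values of all signings of $T$. For the empty sequence this set is $\{0\}$.

A {\it $\delta$-cell} is a subsequence consisting either of one rotation or of two reflections of opposite sign. Clearly, $T$ can be partitioned into $\delta$-cells, and $\delta$ restricts to a signing of any union of disjoint $\delta$-cells.

The first lemma is a form of \cite[Corollary 4.6]{GGOZ}.

\begin{lemma} \label{signs}
Every product-one sequence has a null signing. Conversely, a sequence $T$ with a null signing $\delta$ is product-one if $T$ contains a reflection or $\delta$ is constant.
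\end{lemma}

\begin{proof}
Given an ordering $g_1, \ldots, g_{\ell}$, give $g_i$ the sign $\delta_i = \chi (g_1 \cdots g_{i-1})$. The reflections receive alternating signs, and $\overline{g_1 \cdots g_{\ell}} = \sum_i \delta_i \overline{g_i}$ by \eqref{rule}. This proves the first claim. If $T$ contains a reflection, then every signing of $T$ arises in this way: list the positive rotations, one positive reflection, the negative rotations, and then the other reflections with alternating signs. For a null signing, the product is a rotation $g$ with $\overline g = 0$, so $g = 1_G$. If $\delta$ is constant, then $T$ consists of rotations and the claim is clear.
\end{proof}

For the lower bounds only, we shall need the sequences
\[
T (i,a,b) = \alpha^{[i]} \bdot \tau^{[a]} \bdot (\alpha \tau)^{[b]} \quad \text{and} \quad M_j = T (j, n-j, n-j) \quad \text{for } j \in [0,n-1] \,.
\]

\begin{lemma} \label{examples}
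If $T (i,a,b)$ is product-one and $i+b$ is odd, then $i + \min \{a,b\} \ge n$. Moreover, every $M_j$ is an atom.
\end{lemma}

\begin{proof}
In a null signing, let $u$ and $t$ be the sums of the signs of the terms $\alpha$ and $\alpha \tau$, respectively. The signs of the terms $\tau$ add up to $-t$, so $|u+t| \le i + \min \{a,b\}$. The integer $u+t$ is a multiple of $n$ and has the parity of $i+b$, which gives the first claim.

Since $\alpha^j (\alpha \tau \tau)^{n-j} = 1_G$, the sequence $M_j$ is product-one. As $n$ is odd, any decomposition of $M_j$ into product-one sequences has a factor $T(i,a,b)$ with $i+b$ odd. By the first claim, this factor is all of $M_j$.
\end{proof}

\section{On the omega invariant} \label{3}

By definition, $\omega (G)$ is the least $N$ with the following property: whenever an atom $U$ divides $A_1 \bdot \ldots \bdot A_w$, where $A_1, \ldots, A_w \in \mathcal B (G)$, it divides a subproduct with at most $N$ factors.

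\begin{theorem}[{\cite[Theorem 4.1]{GGOZ}}] \label{main}
For every odd $n \ge 3$, the dihedral group $G$ of order $2n$ satisfies $\omega (G) = \mathsf D (G) = 2n$.
\end{theorem}

To {\it merge} an ordered pair $(g,h)$ of two terms of a sequence is to replace them by the single term $gh$. If the merged sequence is product-one, then so is the original one. A pair of terms of $V \in \mathcal B (G)$ is called {\it critical} if merging it yields a sequence which is not product-one.

We begin with a reduction which is valid in every finite group.

\begin{lemma} \label{reduction}
Let $A_1, \ldots, A_w \in \mathcal B (G)$, and let $U$ be an atom with $|U| \ge 2$ which divides $A_1 \bdot \ldots \bdot A_w$ but no proper subproduct. Then there are a sequence $V \in \mathcal B (G)$, a family of $k \ge 0$ disjoint critical pairs of $V$, and a subsequence $S$ of $V$ disjoint from these pairs, such that $S$ is a subsequence of $U^{-1}$ and
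\[
2w \le 2k + |S| + |U| \,.
\]
\end{lemma}

\begin{proof}
Write $A_i = U_i \bdot V_i$ with $U = U_1 \bdot \ldots \bdot U_w$, and put $V = V_1 \bdot \ldots \bdot V_w$. By hypothesis,
\begin{enumerate}
\item[(a)] $U_i \bdot V_i$ is product-one for every $i$,
\item[(b)] $V$ is product-one,
\item[(c)] $V \bdot V_i^{[-1]}$ is not product-one whenever $U_i$ is empty.
\end{enumerate}
Keeping the $U_i$ fixed, we replace $V_1, \ldots, V_w$ by sequences satisfying (a)--(c) for which $|V|$ is minimal. Consider an index $i$ with $|U_i| \le 1$.

Suppose that $|V_i| \ge 2$. After a cyclic shift, an ordering of $U_i \bdot V_i$ with product $1_G$ starts with two terms $g,h$ of $V_i$. Merging $(g,h)$ preserves (a). It preserves (c) as well, because merging never turns a sequence outside $\mathcal B (G)$ into a product-one sequence. By minimality it destroys (b), so $(g,h)$ is a critical pair of $V$.

Suppose that $|V_i| \le 1$. If $U_i$ were empty, then by (a) the sequence $V_i$ would be empty or the single term $1_G$, and (b) would contradict (c). Hence $U_i$ is a single term $u$. Since $U$ is an atom with $|U| \ge 2$, we have $u \ne 1_G$, and so $V_i$ is the single term $u^{-1}$.

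Let $k$ be the number of indices of the first kind, and let $S$ be the concatenation of the $V_i$ of the second kind. Each of the other $w - k - |S|$ indices has $|U_i| \ge 2$. Thus $|U| \ge |S| + 2 (w - k - |S|)$, as required.
\end{proof}

It remains to bound $2k + |S|$. Call two terms $g,h$ of $V \in \mathcal B (G)$ {\it linked} if $\delta (g) \delta (h)$ is the same for all null signings $\delta$ of $V$.

\begin{lemma} \label{linked}
Let $(g,h)$ be a critical pair of $V \in \mathcal B (G)$, and suppose that some further term of $V$ is a reflection. Then $g$ and $h$ are linked, and they do not form a $\delta$-cell for any null signing $\delta$ of $V$.
\end{lemma}

\begin{proof}
Let $\delta$ be a null signing of $V$, and assume that $\delta (h) = \chi (g) \delta (g)$. Merge $(g,h)$ and give $gh$ the sign $\delta (g)$. If $g$ and $h$ are both reflections, then one reflection of each sign disappears. Otherwise the number of reflections of each sign is unchanged. So we obtain a signing, and it is null by \eqref{rule}. By Lemma \ref{signs} the merged sequence is product-one, a contradiction. Hence $\delta (g) \delta (h) = - \chi (g)$, and both claims follow.
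\end{proof}

The next two lemmas bound the size of a set $\Lambda (R)$ from above and from below.

\begin{lemma} \label{upper}
Let $\delta$ be a null signing of $V = R \bdot C_1 \bdot \ldots \bdot C_c \in \mathcal B (G)$, where $c \ge 0$ and the $C_i$ are $\delta$-cells. Suppose that every $C_i$ has a term which is linked to a term of some $C_j$ with $j \ne i$. Then
\[
|\Lambda (R)| + c \le n+1 \,.
\]
\end{lemma}

\begin{proof}
Let $d_i$ be the value of $\delta$ on $C_i$. Call $\eta \in \{1,-1\}^c$ {\it admissible} if $0 \in \Lambda (R) + \sum_i \eta_i d_i$. The vector $(1, \ldots, 1)$ is admissible, and every admissible $\eta$ yields a null signing of $V$ which equals $\eta_i \delta$ on each $C_i$. Call $i,j \in [1,c]$ equivalent if $\eta_i = \eta_j$ for all admissible $\eta$. By hypothesis, every class has at least two elements. In particular, $2 d_i \ne 0$ for all $i$, since otherwise we could change the $i$-th entry of $(1, \ldots, 1)$ alone. Renumber the cells so that the classes are intervals, and put
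\[
X_0 = \Lambda (R) \quad \text{and} \quad X_t = X_{t-1} + \{d_t, -d_t\} \quad \text{for } t \in [1,c] \,.
\]
We say that step $t$ {\it gains} $|X_t| - |X_{t-1}| \ge 0$, and that it is {\it idle} if it gains nothing.

Let step $t$ be idle. Then $X_t = X_{t-1} + d_t = X_{t-1} - d_t$. Since $(1, \ldots, 1)$ is admissible,
\[
-(d_{t+1} + \ldots + d_c) \in X_t = X_{t-1} - d_t \,.
\]
Hence some admissible $\eta$ has $\eta_t = -1$ and $\eta_j = 1$ for all $j > t$. So an idle step is the last one of its class, and it is therefore immediately preceded by a step which is not idle. Moreover, $X_t + 2d_t = X_t$. Thus $X_t, \ldots, X_c$ are unions of cosets of the nontrivial subgroup $\langle 2d_t \rangle$, and every later step which is not idle gains at least $2$.

Consequently, every idle step other than the first idle step is immediately preceded by a step gaining at least $2$. The total gain is therefore at least $c-1$, and $n \ge |X_c| \ge |\Lambda (R)| + c - 1$.
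\end{proof}

\begin{lemma} \label{lower}
Let $\varepsilon$ be a null signing of an atom $U$ with $|U| \ge 2$. Let $T$ be a subsequence of $U$ with $r$ rotations and at least $q$ reflections of each sign, and let $R$ be any sequence which contains $T$ and has an even number of reflections. Then
\[
|\Lambda (R)| \ge q + r/2 \,.
\]
If $q = 0$, or if some reflection of $U$ lies outside $T$, then $|\Lambda (R)| \ge q + r/2 + 1$.
\end{lemma}

\begin{proof}
Put $m = \lceil r/2 \rceil + q$. Choose disjoint $\varepsilon$-cells $E_1, \ldots, E_m$ in $T$ such that the first $\lceil r/2 \rceil$ are rotations of one and the same sign and the last $q$ consist of reflections. For $j \in [0,m]$, let $s_j$ be the value of $\varepsilon$ on $E_1 \bdot \ldots \bdot E_j$. Sign $E_1, \ldots, E_j$ by $\varepsilon$, sign $E_{j+1}, \ldots, E_m$ by $-\varepsilon$, and use a fixed signing on the rest of $R$. This shows that $\Lambda (R)$ contains a translate of $\{2s_0, \ldots, 2s_m\}$. Since $n$ is odd, $|\Lambda (R)| \ge |\{s_0, \ldots, s_m\}|$.

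Suppose that $s_i = s_j$ with $i < j$, and write $U = W \bdot W'$ with $W = E_{i+1} \bdot \ldots \bdot E_j$. Then $\varepsilon$ is null on both $W$ and $W'$, and $W$ is product-one by Lemma \ref{signs}. As $U$ is an atom, the same lemma shows that $W'$ contains no reflection. If $U$ had no reflection at all, then $W'$ would be product-one by commutativity, and nonempty because $|W| \le \lceil |U|/2 \rceil < |U|$, which is impossible. So $U$ has reflections, and all of them lie in $W$. It follows that $q \ge 1$, that $T$ contains every reflection of $U$, and that $j = m$.

Thus $s_0, \ldots, s_{m-1}$ are always distinct, and under either additional hypothesis so are $s_0, \ldots, s_m$.
\end{proof}

\begin{proposition} \label{key}
Let $V \in \mathcal B (G)$ have $k$ disjoint critical pairs, and let $S$ be a subsequence of $V$ disjoint from these pairs. If $S$ is also a subsequence of an atom $U$ with $|U| \ge 2$, then
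\[
2k + |S| \le 2n+1 \,.
\]
\end{proposition}

\begin{proof}
We have $|S| \le |U| \le 2n$ by \eqref{davenport}, so we may suppose that $k \ge 1$. Then the terms of $V$ do not all commute, and hence $V$ has a positive, even number of reflections. Fix null signings $\delta$ of $V$ and $\varepsilon$ of $U$, and identify the terms of $S$ with terms of $U$. Call a reflection of $S$ {\it red} if its $\varepsilon$-sign is positive and {\it blue} otherwise. Let $S$ have $p$ red reflections, $q$ blue reflections, and $r$ rotations. Since $U$ has at least $2 \max \{p,q\}$ reflections,
\begin{equation} \label{half}
\max \{p,q\} + r/2 \le |U|/2 \le n \,.
\end{equation}

Suppose first that $V$ has only two reflections and that they form one of the $k$ pairs. Then $|S| = r$, and the other pairs consist of $2k-2$ rotations. Regard these as $\delta$-cells, and let $R$ be the rest of $V$. Lemmas \ref{linked} and \ref{upper} give $|\Lambda (R)| + 2k-2 \le n+1$, and Lemma \ref{lower} gives $r \le 2 |\Lambda (R)| - 2$. Hence $2k + r \le n + 1 + |\Lambda (R)| \le 2n+1$.

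In every other situation, Lemma \ref{linked} applies to all $k$ pairs. Call their $2k$ terms {\it critical}. Given a partition of $V$ into $\delta$-cells, we {\it mark} the cells containing a critical term. Let $c$ be the number of marked cells, let $R$ be the union of the unmarked cells, and let $T$ be the part of $S$ lying in $R$. Then $T$ consists of all $r$ rotations of $S$ and of, say, $p'$ red and $q'$ blue reflections. By Lemmas \ref{linked} and \ref{upper},
\begin{equation} \label{budget}
|\Lambda (R)| + c \le n+1 \,.
\end{equation}
Choose the partition so that $c$ is maximal and, subject to this, $|p'-q'|$ is minimal. Replacing $\varepsilon$ by $- \varepsilon$ if necessary, we may suppose that $p' \ge q'$.

\smallskip
\noindent
CASE 1. \, $R$ contains a reflection and $q' = q$.

No cell contains two critical terms, for otherwise we could increase $c$ by exchanging its negative reflection with that of an unmarked cell. Hence $c = 2k$. Lemma \ref{lower} and \eqref{budget} give $2k + q + r/2 \le n+1$. Adding $p + r/2 \le n$ from \eqref{half}, we obtain the assertion.

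\smallskip
\noindent
CASE 2. \, $R$ contains no reflection, or $q' < q$.

Assume that $p' \ge q'+2$. Then $R$ contains reflections, so $q' < q$ and some blue reflection $b$ lies in a marked cell. The other term of this cell is critical. Now $R$ has more than $2q'$ reflections, and half of them have the same $\delta$-sign as $b$. One of the latter, say $y$, is therefore not blue. Exchanging $b$ and $y$ preserves $c$ and lowers $p'-q'$ by $1$ or $2$, contrary to the choice of the partition.

Thus $p' \le q'+1$. By the case hypothesis, the stronger bound of Lemma \ref{lower} applies with $q'$ in place of $q$, and we get
\[
|T| \le 2q' + r + 1 \le 2 |\Lambda (R)| - 1 \,.
\]
The critical terms and the terms of $S$ outside $T$ all lie in marked cells, and these have at most $2c$ terms in total. By \eqref{budget},
\[
2k + |S| \le 2c + |T| \le 2 \big( c + |\Lambda (R)| \big) - 1 \le 2n+1 \,. \qedhere
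\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The atom $M_0 = \tau^{[n]} \bdot (\alpha \tau)^{[n]}$ and \eqref{davenport} show that $\mathsf D (G) = 2n$. Furthermore, $M_0$ divides $M_0^{[2]}$, which is the product of $n$ factors $\tau^{[2]}$ and $n$ factors $(\alpha \tau)^{[2]}$. If $M_0$ divides a subproduct $T (0,2a,2b)$, then $T (0, 2a-n, 2b-n)$ is product-one, and Lemma \ref{examples} forces $a = b = n$. Hence $\omega (G) \ge 2n$.

For the reverse inequality, let $U$ be an atom which divides $A_1 \bdot \ldots \bdot A_w$, where $A_1, \ldots, A_w \in \mathcal B (G)$, but no proper subproduct. We have to show that $w \le 2n$. If $|U| = 1$, then $U$ is the single term $1_G$ and divides any $A_i$ containing this term, so $w = 1$. If $|U| \ge 2$, then Lemma \ref{reduction} and Proposition \ref{key}, applied to the atom $U^{-1}$, yield
\[
2w \le (2k + |S|) + |U| \le (2n+1) + 2n \,.
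\]
Therefore $w \le 2n$.
\end{proof}

\begin{remark}
The proof of the upper bound never uses that $\Z/n\Z$ is cyclic. It shows equally that $\omega (A \rtimes C_2) \le 2|A|$ for every finite abelian group $A$ of odd order, where $C_2$ acts by inversion.
\end{remark}

\section{On distances and catenary degrees} \label{4}

For $B \in \mathcal B (G)$, let $\mathsf L (B)$ be the set of all $\ell$ such that $B$ is a product of $\ell$ atoms. The {\it set of distances} $\Delta (G)$ consists of the differences of consecutive elements of the sets $\mathsf L (B)$. The {\it catenary degree} $\mathsf c (B)$ is the least $N \ge 0$ such that any two factorizations of $B$ into atoms are joined by a chain of factorizations in which each step replaces at most $N$ atoms by at most $N$ atoms. The set of positive values of $\mathsf c (B)$ is denoted by $\Ca (G)$.

We use the following standard facts (\cite[Lemma 1.6.2]{Ge-HK06} and \cite[Proposition 3.6]{Ge-Ka10}). If $B$ has only one factorization, then $\mathsf c (B) = 0$. Otherwise,
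\begin{equation} \label{standard}
2 + d \le \mathsf c (B) \le \min \{ \max \mathsf L (B), \, \omega (G) \} \,,
\end{equation}
where $d$ is the largest difference of consecutive elements of $\mathsf L (B)$, and $d = 0$ if $|\mathsf L (B)| = 1$.

\begin{theorem}[{\cite[Theorem 5.1]{GGOZ}}] \label{distances}
For every odd $n \ge 3$, the dihedral group $G$ of order $2n$ satisfies $\Delta (G) = [1, 2n-2]$ and $\Ca (G) = [2,2n]$.
\end{theorem}

\begin{proof}
Theorem \ref{main} and \eqref{standard} give $\Delta (G) \subset [1,2n-2]$ and $\Ca (G) \subset [2,2n]$. By \eqref{standard}, it remains to find, for each $\ell \in [2,2n]$, a sequence $B$ with more than one factorization and with $\mathsf L (B) = \{2, \ell\}$. The example in CASE 2 is the usual one for cyclic groups, and the one in CASE 3 comes from \cite{GGOZ}.

\smallskip
\noindent
CASE 1. \, $\ell = 2$.

Let $B = T (2,2,0)^{[2]} = T (4,2,0) \bdot T (0,2,0)$. A nonempty divisor of $B$ without reflections could only be $\alpha^{[3]}$, with $n = 3$. But $T (1,4,0)$ is not product-one by Lemma \ref{examples}. So every nonempty divisor has at least two reflections. Hence $\mathsf L (B) = \{2\}$, and both decompositions above are factorizations into atoms.

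\smallskip
\noindent
CASE 2. \, $\ell \in [3,n]$.

Let $B = g \bdot \alpha^{[n]} \bdot (\alpha^{-1})^{[\ell-1]}$ with $g = \alpha^{\ell-1}$. In any factorization, the atom containing the term $g$ is $g \bdot (\alpha^{-1})^{[\ell-1]}$ or $g \bdot \alpha^{[n-\ell+1]}$. The rest is $\alpha^{[n]}$ or $(\alpha \bdot \alpha^{-1})^{[\ell-1]}$, and it factors uniquely, into $1$ or $\ell-1$ atoms, respectively.

\smallskip
\noindent
CASE 3. \, $\ell = 2n-j$ with $j \in [0,n-1]$.

Let
\[
B = M_0 \bdot M_j = T (1,1,1)^{[j]} \bdot T (0,2,0)^{[n-j]} \bdot T (0,0,2)^{[n-j]} \,.
\]
These are factorizations of lengths $2$ and $\ell$. Consider any factorization of $B$. Since $j < n$, each of its atoms contains reflections. If each contains exactly two, then the length is $\ell$.

Otherwise some atom $A = T (i,a,b)$ has at least four reflections. Fix a null signing of $A$. By Lemma \ref{signs}, it does not restrict to a null signing of a subsequence $T (0,2,0)$, $T (0,0,2)$, or $T (1,1,1)$, since this would split $A$. So, after a global change of sign, all terms $\tau$ are negative and all terms $\alpha \tau$ and $\alpha$ are positive. Thus $a = b$ and $n$ divides $i+a$, which means that $A = M_i \bdot M_0^{[m]}$ for some $m \ge 0$. Hence $A = M_i$, the rest of $B$ is the atom $M_{j-i}$, and the length is $2$.
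\end{proof}

\end{document}
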